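\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The $C_2$-algebra of the Moonshine module]{The $C_2$-algebra of the Moonshine module and the kernel of its character map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Zhu's $C_2$-algebra of the Moonshine module $V^\natural$. It vanishes above degree four, has dimension $864299971$, and is isomorphic to $\CC\oplus V^\natural_4$ as a Monster module. A minimal strong generating set for $V^\natural$ consists of $196884$ states of degree two and $21296876$ states of degree three. The main tool is a family of sum rules coming from the absence of cusp forms of weight less than twelve. We then find all linear relations, with modular form coefficients, among the trace functions of $V^\natural$. They are spanned by Zhu's relations together with the primary states of degree two.
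\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In his work on the modularity of trace functions, Zhu \cite{Zhu} attached two algebras to a vertex operator algebra (VOA) $V$. The associative algebra $A(V)$ classifies the irreducible modules. The Poisson algebra
\[
R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{a(-2)b\mid a,b\in V\},
\]
controls the strong generators of $V$ \cite{Li} and the differential equations satisfied by its trace functions. Dong, Gao, Ren and Zhu \cite{DGRZ} recently proved that, for simple and finitely strongly generated $V$ of CFT-type, one algebra is finite-dimensional precisely when the other is. Their dimensions can nevertheless be very different. Gaberdiel and Gannon \cite{GG} raised the problem of understanding this discrepancy. There is none for the integrable affine VOAs of type $A$ \cite{FFL}, whereas for the $E_8$ lattice VOA the dimensions are $1$ and $4124$.

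The Moonshine module $V^\natural$ of Frenkel, Lepowsky and Meurman \cite{FLM} also has a one-dimensional Zhu algebra. Its $C_2$-algebra has long been known to be finite-dimensional \cite{Zhu,DLM}, and Gaberdiel and Keller \cite{GK} showed that the class of the conformal vector has cube zero. To our knowledge, neither the dimension nor the top degree of this algebra has been determined. Our first theorem supplies both. We write $P_n$ for the space of Virasoro primary states in $V^\natural_n$.

\begin{thm}\label{mainthm1}
Let $R$ be the $C_2$-algebra of $V^\natural$. Then $R_n=0$ for $n\geq5$, and the nonzero homogeneous pieces are
\[
R_0=\CC,\qquad R_2=\CC\omega\oplus P_2,\qquad R_3=P_3,\qquad R_4=\CC\omega^2\oplus\omega P_2\oplus P_4 .
\]
The Hilbert series of $R$ is
\[
1+196884\,q^2+21296876\,q^3+842806210\,q^4 .
\]
Moreover $R_3=\{R_2,R_2\}$ and $R_4=R_2\cdot R_2$. Consequently a homogeneous basis of $V_2^\natural\oplus P_3$ is a minimal strong generating set for $V^\natural$.
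\end{thm}

The description in degrees at most four is elementary, and the work lies in the vanishing. We construct a polynomial $F$ of degree at most five such that $F(h)$ is a sum of squares whenever $P_h\neq0$. A primary state of degree $h$ orthogonal to $C_2(V^\natural)$ forces $F(h)=0$. Four roots of $F$ are accounted for by $h=0,2,3,4$, and positivity rules out a larger one.

This argument is in the spirit of the polynomial method for spherical designs \cite{DGS}. Its input is that the quadratic Casimir states of small degree are Virasoro descendants of the vacuum. That property was exploited by Matsuo \cite{Matsuo} to derive Norton's trace formulae, by Tuite \cite{Tuite} in his study of exceptional VOAs, and by H\"ohn \cite{Hoehn} in the theory of conformal designs.

Our second theorem concerns the character map $Z$, which sends a state to its graded trace. Dong and Mason \cite{DM} found the image of $Z$ for the Moonshine module. To discuss the kernel one extends $Z$ linearly to $M\otimes V^\natural$, where $M$ is the ring of modular forms. Zhu's recursion provides an explicit submodule $O_q(V^\natural)$ on which $Z$ vanishes. Whether every relation among trace functions arises in this way is the issue underlying Gaberdiel's work on extremal theories \cite{Gaberdiel} and its sequel \cite{GK}. For $V^\natural$ the exceptions are confined to a single weight.

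\begin{thm}\label{mainthm2}
The kernel of the character map on $M\otimes V^\natural$ is $O_q(V^\natural)\oplus P_2$. In particular, a homogeneous element of weight $k\neq2$ has vanishing trace function if and only if it lies in $O_q(V^\natural)$.
\end{thm}

The paper is arranged as follows. Section \ref{s:traces} reviews trace functions and the connection on $M\otimes V$. Section \ref{s:sumrules} establishes the sum rules. Theorem \ref{mainthm1} is proved in Section \ref{s:C2}, and Theorem \ref{mainthm2} in Section \ref{s:kernel}. Appendix \ref{AppA} lists the published facts (A1)--(A5) about $V^\natural$ that we use.

\subsection{Notation}
\subsubsection{Vertex algebras}
From now on $V=V^\natural$, and $\MM$ is the Monster.
\begin{itemize}
\item[---] $Y(a,z)=\sum a(n)z^{-n-1}$, $Y(\omega,z)=\sum L(n)z^{-n-2}$ and $T=L(-1)$.
\item[---] $o(v)=v(n-1)$ for $v\in V_n$, extended linearly.
\item[---] For $a\in V_2$ we put $a_m=a(m+1)$, which lowers degrees by $m$.
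\item[---] $U\subseteq V$ is the Virasoro subVOA, of central charge $24$.
\item[---] $(\ ,\ )$ is the invariant bilinear form, and \emph{real} refers to the positive definite real form of (A2).
\item[---] $d=196883$, and $a^1,\dots,a^d$ is a real orthonormal basis of $P_2$.
\item[---] $R=V/C_2(V)$, with product $a\cdot b=a(-1)b$ and bracket $\{a,b\}=a(0)b$. Note that $TV\subseteq C_2(V)$, and that $a(-n)V\subseteq C_2(V)$ for all $n\geq2$.
\end{itemize}

\subsubsection{Modular forms}
\begin{itemize}
\item[---] $E_{2k}$ is the Eisenstein series with constant term $1$, and $G_{2k}=-\frac{B_{2k}}{(2k)!}E_{2k}$.
\item[---] $M=\CC[E_4,E_6]$, with maximal graded ideal $M_+$.
\item[---] $\Delta=(E_4^3-E_6^2)/1728$ and $J=E_4^3/\Delta-744$.
\item[---] $\partial=q\frac{d}{dq}-\frac{k}{12}E_2$ in weight $k$. In particular $\partial E_4=-E_6/3$.
\item[---] The Weierstrass series are
\[
\zeta(z)=z^{-1}-\sum_{k\geq2}G_{2k}z^{2k-1},\qquad \wp(z)=-\zeta'(z).
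\]
At $q=0$ the series $\wp$ becomes $\wp_0(z)=\frac1{12}+\frac{e^z}{(e^z-1)^2}$.
\end{itemize}

\section{Trace functions}\label{s:traces}
The material of this section is standard, cf.\ \cite{Zhu,DLM}. Here $A$ denotes either $V$ or $U$.

\subsection{Zhu's relations}
Grade $M\otimes A$ by giving $M_k\otimes A_n$ weight $k+n$.

\begin{dfn}
$O_q(A)$ is the $M$-submodule of $M\otimes A$ spanned by the elements
\[
\Res_z f(z)Y(a,z)b\qquad(a,b\in A,\ f\in M[\wp,\wp']).
\]
We set $\cH(A)=(M\otimes A)/O_q(A)$.
\end{dfn}

The ring $M[\wp,\wp']$ is spanned over $M$ by $1$, $\wp$ and the derivatives of $\wp$. Since $Y(Ta,z)=\frac{d}{dz}Y(a,z)$, it suffices to take $f=1$ and $f=\wp$, which is Zhu's definition. Therefore
\begin{equation}\label{eq:fibre}
\cH(A)/M_+\cH(A)=R_A/\{R_A,R_A\},
\end{equation}
where $\{R_A,R_A\}$ is the linear span of the brackets. By the graded Nakayama lemma, homogeneous elements spanning this quotient generate $\cH(A)$ over $M$.

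The passage to the cylinder is effected by an operator $\phi=\exp(\sum_{n\geq1}c_nL(n))$, with rational $c_n$, satisfying
\begin{equation}\label{eq:phi}
\phi\,Y(a,z)b=Y(e^{zL(0)}\phi a,e^z-1)\phi b .
\end{equation}
It fixes primary states. For an ordinary $A$-module $W$ put
\[
Z_W(f\otimes v)=f\,\Tr_W o(\phi v)q^{L(0)-1}.
\]
The \emph{character map} of $V$ is $Z=Z_V$. Define an operator of weight two on $M\otimes A$ by
\[
D(f\otimes v)=\partial f\otimes v+f\Res_z\zeta(z)Y(\omega,z)v .
\]
Zhu's recursion gives the identities of formal $q$-series
\begin{equation}\label{eq:zhu}
Z_W(O_q(A))=0,\qquad Z_W(Dv)=\partial Z_W(v),
\end{equation}
where $\partial$ is taken in the weight of $v$.

\subsection{The connection}
\begin{lem}\label{l:D}
$D$ preserves $O_q(A)$, and so acts on $\cH(A)$.
\end{lem}
\begin{proof}
The commutator formula gives
\[
[\Res_w\zeta(w)Y(\omega,w),Y(a,z)]=\sum_{j\geq0}\frac{\zeta^{(j)}(z)}{j!}Y(L(j-1)a,z).
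\]
For $j\geq1$ we have $\zeta^{(j)}\in M[\wp,\wp']$. Integrating the term $j=0$ by parts, we obtain
\[
D\Res_z f\,Y(a,z)b\equiv\Res_z(\partial f-\zeta f')Y(a,z)b\pmod{O_q(A)},
\]
with $\partial$ acting on the coefficients of $f$. The derivation $\delta=\partial-\zeta\frac{d}{dz}$ preserves $M[\wp,\wp']$. Indeed, the classical identity of Frobenius and Stickelberger \cite{FS} reads $\delta\wp=2\wp^2-20G_4$, and then $\delta\wp'=(\delta\wp)'-\wp\wp'$.
\end{proof}

\subsection{Indicial polynomials}
For $v\in M\otimes U$, let $v^0\in U$ be obtained by setting $q=0$. The operator $o(\phi v^0)$ acts on any Virasoro highest weight vector of weight $h$ by a scalar depending only on $v$ and $h$. Call it $I_v(h)$.

\begin{lem}\label{l:indicial}
Let $v\in M\otimes U$ have weight $k$. Then $I_v$ depends only on the class of $v$ in $\cH(U)$, it is a polynomial of degree at most $k/2$, and
\[
I_{Dv}(h)=\left(h-1-\tfrac{k}{12}\right)I_v(h).
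\]
\end{lem}
\begin{proof}
If $W$ is the Verma module of highest weight $h$, then $I_v(h)$ is the coefficient of $q^{h-1}$ in $Z_W(v)$. The first and last claims follow from \eqref{eq:zhu}. Now $R_U=\CC[\omega]$, and $D^j\bone\equiv L(-2)^j\bone$ modulo $M_+$. By \eqref{eq:fibre} the $D^j\bone$ generate $\cH(U)$ over $M$, and the degree bound follows.
\end{proof}

\section{Sum rules}\label{s:sumrules}
\subsection{Casimir states}
Put
\[
\kappa_n=\sum_{i=1}^d a^i_{2-n}a^i\in V_n,\qquad\text{so that}\qquad\sum_iY(a^i,z)a^i=\sum_{n\geq0}\kappa_nz^{n-4}.
\]
For $a\in P_2$ we have $[L(m),a_k]=(m-k)a_{m+k}$. Hence
\begin{equation}\label{eq:kapparec}
\kappa_0=d\,\bone,\qquad L(m)\kappa_n=(m+n-2)\kappa_{n-m}\quad(m\geq1).
\end{equation}
The next lemma is known \cite{DM,Matsuo,Hoehn}. We include the short proof.

\begin{lem}\label{l:casimir}
We have $Z(P_n)=0$ for $2\leq n\leq11$, and $\kappa_n\in U$ for $n\leq11$.
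\end{lem}
\begin{proof}
Let $w\in P_n$ with $2\leq n\leq11$. Since $o(w)\bone=0$ and $V_1=0$, (A5) shows that $Z(w)$ is a cusp form of weight $n$. Thus $Z(w)=0$, and in particular $\Tr_{V_2}o(w)=0$.

States of $V_2$ are orthogonal to $TV$. So skew symmetry gives, for $a,b\in V_2$,
\[
(w,a_{2-n}b)=(a(n-1)w,b)=(-1)^n(o(w)a,b).
\]
For $a=b=\omega$ this vanishes because $w\perp U$. Summing over $a=b=a^i$, we find $(w,\kappa_n)=(-1)^n\Tr_{V_2}o(w)=0$.

If $n$ is least with $\kappa_n\notin U$, then by \eqref{eq:kapparec} the component $w$ of $\kappa_n$ in $U^\perp$ is a nonzero real primary state. Then $(w,\kappa_n)=(w,w)>0$, so $n\geq12$.
\end{proof}

We need one Casimir state explicitly, cf.\ \cite{Matsuo,GK}. Pair $\kappa_6$ with the basis $L(-6)\bone$, $L(-4)L(-2)\bone$, $L(-3)^2\bone$, $L(-2)^3\bone$ of $U_6$. By \eqref{eq:kapparec} the results are $10d,16d,28d,48d$. The Gram matrix of this basis is
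\[
\begin{pmatrix}420&120&432&576\\120&1632&336&3168\\432&336&5472&720\\576&3168&720&23040\end{pmatrix},
\]
and solving the linear system gives
\begin{equation}\label{eq:kappa6}
\kappa_6=\left(3492L(-6)+\tfrac{15623}{12}L(-4)L(-2)+\tfrac{1271}{2}L(-3)^2+124L(-2)^3\right)\bone .
\end{equation}

\subsection{Three polynomials}
For $k=1,2,3$ set
\[
\rho_k=-\tfrac12\sum_i\Res_z\wp^{(2k-1)}(z)Y(a^i,z)a^i .
\]
This is an element of $O_q(V)$ of weight $2k+4\leq10$. By Lemma \ref{l:casimir} it lies in $M\otimes U$. Thus $f_k=I_{\rho_k}$ is a polynomial of degree at most $k+2$.

\begin{prop}\label{p:sumrule}
Let $\psi\in P_h$ be a real unit vector, where $h=0$ is allowed, and put $s_m(\psi)=\sum_i\|a^i_m\psi\|^2$. Then
\[
\sum_{m\geq1}m^{2k}s_m(\psi)=f_k(h)\qquad(k=1,2,3).
\]
\end{prop}
\begin{proof}
Write $s_m=s_m(\psi)$, which vanishes for $m>h$. Consider
\[
\Phi(t)=t^2\sum_i(\psi,Y(a^i,t)Y(a^i,1)\psi)=\sum_{i}\sum_{m}(\psi,a^i_ma^i_{-m}\psi)t^{-m}.
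\]
By the commutator formula, $c(m)=\sum_i(\psi,[a^i_m,a^i_{-m}]\psi)$ is a polynomial in $m$. Hence $C(t)=\sum_{m\geq1}c(m)t^{-m}$ is a rational function whose only possible pole on the Riemann sphere is $t=1$, and
\begin{equation}\label{eq:Phi}
\Phi(t)=C(t)+s_0+\sum_{m\geq1}s_m(t^m+t^{-m}).
\end{equation}
Associativity of vertex operators and \eqref{eq:phi} give the expansion at $t=1$:
\[
\Phi(e^z)=\sum_i\bigl(\psi,o(\phi\,Y(a^i,z)a^i)\psi\bigr).
\]
Therefore $f_k(h)=-\frac12\Res_z\wp_0^{(2k-1)}(z)\Phi(e^z)$.

As a function of $t=e^z$, the derivative $\wp_0^{(2k-1)}$ is rational, has its only pole at $1$, and vanishes at $0$ and $\infty$. The differential $\wp_0^{(2k-1)}C(t)\,dt/t$ is thus regular away from $1$, so its residue there is zero. Finally, the principal part of $\wp_0^{(2k-1)}(z)$ is $-(2k)!\,z^{-2k-1}$, whence
\[
\Res_z\wp_0^{(2k-1)}(z)e^{mz}=-m^{2k}.
\]
Substituting \eqref{eq:Phi} completes the proof.
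\end{proof}

\section{The $C_2$-algebra}\label{s:C2}
If $a$ and $b$ have positive degree, then $a(-2)b$ has degree at least $5$. So $R_n=V_n/TV_{n-1}$ for $n\leq4$. The Virasoro decomposition (A2) now gives the descriptions of $R_0,\dots,R_4$ in Theorem \ref{mainthm1}. Since $T$ is injective in positive degrees, (A1) gives their dimensions, and their direct sum is isomorphic to $\CC\oplus V_4$ as an $\MM$-module.

\subsection{Degree five}
\begin{prop}\label{p:five}
$V_5$ is spanned by $TV_4$ and the states $a_{-3}b$ with $a,b\in V_2$. In particular $R_5=0$.
\end{prop}
\begin{proof}
Define $\mu_m\colon V_2\otimes V_2\to V_{m+2}$ by $\mu_m(a\otimes b)=a_{-m}b$. By (A1),
\[
\dim\Lambda^2V_2=19381556286=\dim V_5-\dim V_4 .
\]
It therefore suffices to show that a real antisymmetric tensor $\xi$ with $\mu_3\xi\in TV_4$ is zero.

We compute norms as in Miyamoto's proof of the Norton inequality \cite{Miyamoto}. Write $ab=a_0b$ for the Griess product, which is commutative and satisfies $(ab,c)=(b,ac)$. As $V_1=0$, the commutator formula gives
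\[
[a_m,a'_{-m}]=[a_0,a'_0]+m(aa')_0+\tbinom{m+1}{3}(a,a').
\]
For $m=1,3$ the operator $a_m$ annihilates $V_2$, and so
\[
(a_{-m}b,a'_{-m}b')=(ab,a'b')-(a'b,ab')+m(aa',bb')+\tbinom{m+1}{3}(a,a')(b,b').
\]
Evaluate both sides on $\xi\otimes\xi$. If $(aa',bb')$ contributes $N$, then by antisymmetry $(ab,a'b')$ contributes $0$ and $(a'b,ab')$ contributes $-N$. With $v=\mu_1\xi$ we obtain $\|v\|^2=2N$ and
\begin{equation}\label{eq:norm}
\|\mu_3\xi\|^2=2\|v\|^2+4\|\xi\|^2 .
\end{equation}

On the other hand $L(1)\mu_m=(m+1)\mu_{m-1}$ and $\mu_0\xi=0$. So $L(1)v=0$, and hence
\[
L(1)Tv=6v,\qquad L(1)T^2v=14Tv .
\]
The operator $L(1)$ is injective on $TV$, because it is the adjoint of $T$. By skew symmetry $\mu_2\xi\in TV$, and $L(1)\mu_2\xi=3v$, so $\mu_2\xi=\frac12Tv$. By hypothesis $\mu_3\xi\in TV$, and $L(1)\mu_3\xi=2Tv$, so $\mu_3\xi=\frac17T^2v$. Thus $\|\mu_3\xi\|^2=\frac{12}{7}\|v\|^2$. Comparison with \eqref{eq:norm} gives $\xi=0$.
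\end{proof}

\subsection{Primary states of large degree}
\begin{prop}\label{p:primary}
$R_n=\omega R_{n-2}$ for every $n\geq5$.
\end{prop}
\begin{proof}
Let $F=f_3-5f_2+4f_1$, a polynomial of degree at most $5$. For each real unit vector $\psi\in P_h$, Proposition \ref{p:sumrule} yields
\begin{equation}\label{eq:F}
F(h)=\sum_{m\geq3}m^2(m^2-1)(m^2-4)\,s_m(\psi)\geq0 .
\end{equation}

Suppose that $h\leq4$, $m\geq3$ and $a\in P_2$. Then $a_m\psi\in V_{h-m}$ vanishes for reasons of degree unless $m=h$. In that case it vanishes too, since $(\bone,a_m\psi)=(a_{-m}\bone,\psi)$ and $a_{-m}\bone\in TV$. As $P_0,P_2,P_3,P_4$ are nonzero, we conclude that
\[
F(0)=F(2)=F(3)=F(4)=0 .
\]

Next, $P_5\neq0$ because $\dim V_5>\dim V_4+\dim V_3$. A real unit vector $\psi\in P_5$ is orthogonal to $TV_4$ and to $L(-3)V_2$. By Proposition \ref{p:five} it satisfies $a_3\psi\neq0$ for some $a\in P_2$. Hence $F(5)>0$.

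If $F$ had a real root $r>5$, then
\[
F(h)=\alpha\,h(h-2)(h-3)(h-4)(h-r)\qquad\text{with }\alpha<0,
\]
and \eqref{eq:F} would force $P_h=0$ for all $h>r$. Then $\dim V_n$ would be bounded by a constant times the partition function $p(n)$. This contradicts $\log\dim V_n\sim4\pi\sqrt n$. So $F(n)\neq0$ for all $n\geq5$.

Finally, suppose that $R_n\neq\omega R_{n-2}$. Then some real unit vector $\psi\in V_n$ is orthogonal to $C_2(V)+L(-2)V$. It is annihilated by $L(1)$ and $L(2)$, so it is primary. It is also annihilated by $a_m$ for all $a\in V_2$ and $m\geq3$, because $a_{-m}V\subseteq C_2(V)$. By \eqref{eq:F} we get $F(n)=0$, and therefore $n<5$.
\end{proof}

\subsection{Poisson brackets}
Take $e$ and $u$ as in (A4). The states $e$ and $\omega-e$ generate commuting Virasoro algebras of central charges $\frac12$ and $\frac{47}2$. Denote their modes by $L'(n)$ and $L''(n)$.

The self-adjoint operator $L'(0)$ has eigenvalues $2,0,\frac1{16}$ on $e,\omega-e,u$ respectively. So $u$ is orthogonal to $e$ and $\omega$. Since $V_1=0$, it is a highest weight vector for both Virasoro algebras, and $u\in P_2$. By unitarity it generates the module
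\[
W=L(\tfrac12,\tfrac1{16})\otimes L(\tfrac{47}2,\tfrac{31}{16}).
\]
The second factor is a Verma module. The first has graded dimension
\begin{equation}\label{eq:ising}
\prod_{n\geq1}(1+q^n)=1+q+q^2+2q^3+2q^4+\cdots,
\end{equation}
and its relation at level two is $L'(-2)u=\frac43L'(-1)^2u$.

\begin{prop}\label{p:brackets}
We have $\{R_2,R_2\}=R_3$. Both $R_2\cdot R_2$ and $\{R_2,R_3\}$ contain $\omega P_2\oplus P_4$.
\end{prop}
\begin{proof}
Let $\pi$ be the orthogonal projection onto $W$. It commutes with every $L(n)$ and maps $V_2$ onto $\CC u$. As $L'(-1)u$ is not a multiple of $Tu$, applying $\pi$ shows that $\{e,u\}\neq0$ in $R_3$. The first claim follows because $R_3=P_3$ is an irreducible $\MM$-module.

Now consider the element
\[
y=e\cdot u=\tfrac43\{e,\{e,u\}\}
\]
of $(R_2\cdot R_2)\cap\{R_2,R_3\}$. By (A3) the three summands of $R_4$ are irreducible and pairwise nonisomorphic. So it suffices to show that $y$ has nonzero components in $P_4$ and in $\omega P_2$.

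The quotient $W_4/TW_3$ has basis $L'(-2)u$, $L''(-2)u$. In it $L'(-2)u$ is not a multiple of $L(-2)u$. Applying $\pi$, we see that $y\notin\omega R_2$. Hence the component of $y$ in $P_4$ is nonzero.

For the other component we use the $\MM$-equivariant map
\[
\lambda=L(2)-\tfrac3{10}L(1)^2\colon V_4\to V_2 .
\]
It annihilates $P_4$ and $TP_3$. It also annihilates $T^2V_2$, on which $L(2)T^2=12$ and $L(1)^2T^2=40$. Thus it is defined on $R_4$, and it sends $\CC\omega^2\oplus P_4$ into $\CC\omega$. But
\[
\lambda(y)=\left(\tfrac12-\tfrac3{10}\cdot\tfrac38\right)u=\tfrac{31}{80}u\notin\CC\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}]
We know that $R_5=0$. Since $\omega(0)=T$, the element $\omega$ is Poisson central in $R$. Hence
\[
\omega\{R_2,R_3\}=\{R_2,\omega R_3\}=0 .
\]
By Propositions \ref{p:primary} and \ref{p:brackets}, $R_6=\omega R_4$ is spanned by $\omega^3$. But $\kappa_6\in C_2(V)$, so \eqref{eq:kappa6} gives $124\,\omega^3=0$. Thus $R_6=0$, and Proposition \ref{p:primary} gives $R_n=0$ for all $n\geq5$ by induction.

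Proposition \ref{p:brackets} also shows that $R_4=R_2\cdot R_2$. So a homogeneous basis of $R_2\oplus R_3$ generates the algebra $R$, and it does so minimally for reasons of degree. A set of homogeneous states strongly generates $V$ exactly when its image generates $R$ \cite{Li}. This proves the last assertion.
\end{proof}

\section{The kernel of the character map}\label{s:kernel}
By Theorem \ref{mainthm1} and Proposition \ref{p:brackets}, the space $R/\{R,R\}$ is spanned by $\bone,\omega,\omega^2$ and $P_2$. Using \eqref{eq:fibre} and separating the $\MM$-isotypic components, we obtain
\[
\cH(V)=\cH^0\oplus\cH^1,
\]
where $\cH^0$ is generated over $M$ by $\bone,D\bone,D^2\bone$, and $\cH^1$ is generated by $P_2$. Both summands are stable under $D$. We treat them in turn.

\subsection{The torsion summand}
\begin{prop}\label{p:torsion}
The natural map $P_2\to\cH^1$ is bijective.
\end{prop}
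\begin{proof}
Since $V_1=0$, the module $O_q(V)$ vanishes in weights less than $3$. This gives injectivity. For surjectivity we must show that $E_4$ and $E_6$ annihilate the image of $P_2$.

The operator $L'(-1)$ is injective on $L(\frac12,\frac1{16})$. By \eqref{eq:ising} it therefore maps level three onto level four. Hence $L'(-4)u\in e(0)V\subseteq O_q(V)$. Also $O_q(V)$ contains
\[
\Res_z\wp'(z)Y(e,z)u=-2L'(-4)u+\tfrac38G_4u .
\]
So $E_4u\in O_q(V)$, and $E_4P_2\subseteq O_q(V)$ by irreducibility.

As $M_2=0$, the module $\cH^1$ vanishes in weight $4$. Thus $Da=0$ in $\cH^1$ for $a\in P_2$. It follows that $0=D(E_4a)=-\frac13E_6a$ in $\cH^1$.
\end{proof}

\subsection{The invariant summand}
\begin{lem}\label{l:eight}
The weight $8$ piece of $\cH^0$ has dimension at most $2$.
\end{lem}
\begin{proof}
The natural map $\cH(U)\to\cH^0$ is surjective. In weight $8$ its source is spanned by the four elements $D^4\bone$, $E_4D^2\bone$, $E_6D\bone$, $E_4^2\bone$. Its kernel contains $\rho_2$ and, by Lemma \ref{l:D}, $D\rho_1$. By Lemma \ref{l:indicial} it is enough to check that their indicial polynomials $f_2(h)$ and $(h-\frac32)f_1(h)$ are linearly independent.

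For a real unit vector in $P_2$, the only nonzero $s_m$ with $m\geq1$ is $s_2=1$. For one in $P_3$, we have $s_m=0$ for $m\geq2$, while $s=s_1$ is positive because $R_3=\{R_2,R_2\}$. By Proposition \ref{p:sumrule}, the values of the two polynomials at $h=2,3$ are $(16,s)$ and $(2,\frac32s)$. These vectors are independent.
\end{proof}

\begin{prop}\label{p:injective}
The character map is injective on $\cH^0$.
\end{prop}
\begin{proof}
Call $(g_0,g_1,g_2)\in M^3$ a \emph{relation} if $\sum g_jD^j\bone=0$ in $\cH^0$, and a \emph{syzygy} if $\sum g_j\partial^jJ=0$. By \eqref{eq:zhu} every relation is a syzygy. We must prove the converse.

By Lemma \ref{l:eight} there is a nonzero relation of weight $8$. Up to $O(q)$ we have
\[
E_4^2J=q^{-1}+480,\qquad E_6\,\partial J=-q^{-1}+504,\qquad E_4\,\partial^2J=\tfrac76q^{-1}+276 .
\]
So this relation is a scalar multiple of
\[
\sigma=(-216E_4^2,\ 71E_6,\ 246E_4).
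\]
Apply $D$ to it. For reasons of weight, $D^3\bone$ is a linear combination of $E_4D\bone$ and $E_6\bone$ in $\cH^0$. Since $71-\frac{246}3=-11$, we obtain a second relation of the form
\[
\tau=(\gamma_0E_4E_6,\ \gamma_1E_4^2,\ -11E_6),\qquad\gamma_0,\gamma_1\in\CC .
\]

Let $(m_0,m_1,m_2)$ be the cross product $\sigma\times\tau$. Its first entry $m_0=-781E_6^2-246\gamma_1E_4^3$ is nonzero. Thus $\sigma$ and $\tau$ are independent over the fraction field $K$ of $M$, and $\sigma\times\tau$ is a nonzero $K$-multiple of $(J,\partial J,\partial^2J)$.

The entry $m_1$ is then a nonzero form of weight $14$, hence a scalar multiple of $E_4^2E_6=-\Delta\,\partial J$. Consequently $m_0$ is a scalar multiple of $\Delta J$. At the zeros of $E_4$ and of $E_6$ the function $J$ takes the values $-744$ and $984$. So $m_0$ and $m_1$ are coprime in $M$.

Any syzygy can be written as $\alpha\sigma+\beta\tau$ with $\alpha,\beta\in K$. Taking cross products with $\tau$ and with $\sigma$ shows that $\alpha m_j$ and $\beta m_j$ lie in $M$ for all $j$. Coprimality forces $\alpha,\beta\in M$, so the syzygy is a relation.
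\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
By \eqref{eq:zhu}, $Z$ factors through $\cH^0\oplus\cH^1$. It vanishes on $\cH^1\cong P_2$ by Lemma \ref{l:casimir} and Proposition \ref{p:torsion}. It is injective on $\cH^0$ by Proposition \ref{p:injective}. Hence its kernel on $M\otimes V$ is $O_q(V)\oplus P_2$.
\end{proof}

\appendix
\section{The Moonshine module}\label{AppA}
We have used the following known properties of $V=V^\natural$.
\begin{enumerate}
\item[(A1)] $V$ is a VOA of central charge $24$ on which $\MM$ acts by automorphisms, and $\sum\dim V_n\,q^{n-1}=J$ \cite{FLM}. The dimensions of $V_0,\dots,V_5$ are
\[
1,\quad0,\quad196884,\quad21493760,\quad864299970,\quad20245856256 .
\]
\item[(A2)] $V$ has a real form containing $\omega$ on which the invariant bilinear form with $(\bone,\bone)=1$ is positive definite \cite{FLM}. For $a\in V_2$ the adjoint of $a_m$ is $a_{-m}$. By the Kac determinant formula, $V$ is therefore the orthogonal sum of the universal Virasoro VOA $U$ and of irreducible Verma modules with highest weights at least $2$.
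\item[(A3)] $P_2$, $P_3$ and $P_4$ are the irreducible $\MM$-modules of dimensions $196883$, $21296876$ and $842609326$ \cite{Borcherds,HL}.
\item[(A4)] There is a real state $e\in V_2$ generating a Virasoro VOA $L(\frac12,0)$, and a nonzero real state $u\in V_2$ with $e(1)u=\frac1{16}u$ \cite{DMZ,Miyamoto}.
\item[(A5)] For $v\in V_k$ the series $Z(v)$ is holomorphic on the upper half-plane and transforms with weight $k$ under $\mathrm{SL}_2(\mathbf Z)$ \cite{Zhu,DLM,DM}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Borcherds} R.~E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992), 405--444.
\bibitem{DGS} P.~Delsarte, J.-M. Goethals and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.
\bibitem{DGRZ} C.~Dong, X.~Gao, L.~Ren and Yiyi Zhu, \emph{Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras}, arXiv:2612.50767.
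\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. 214 (2000), 1--56.
\bibitem{DM} C.~Dong and G.~Mason, \emph{Monstrous moonshine of higher weight}, Acta Math. 185 (2000), 101--121.
\bibitem{DMZ} C.~Dong, G.~Mason and Yongchang Zhu, \emph{Discrete series of the Virasoro algebra and the moonshine module}, Proc. Sympos. Pure Math. 56, Part 2 (1994), 295--316.
\bibitem{FFL} B.~Feigin, E.~Feigin and P.~Littelmann, \emph{Zhu's algebras, $C_2$-algebras and abelian radicals}, J. Algebra 329 (2011), 130--146.
\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem{FS} G.~Frobenius and L.~Stickelberger, \emph{\"Uber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math. 92 (1882), 311--327.
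\bibitem{Gaberdiel} M.~R. Gaberdiel, \emph{Constraints on extremal self-dual CFTs}, JHEP 11 (2007), 087.
\bibitem{GG} M.~R. Gaberdiel and T.~Gannon, \emph{Zhu's algebra, the $C_2$ algebra, and twisted modules}, Contemp. Math. 497 (2009), 65--78.
\bibitem{GK} M.~R. Gaberdiel and C.~A. Keller, \emph{Modular differential equations and null vectors}, JHEP 09 (2008), 079.
\bibitem{HL} K.~Harada and M.~L. Lang, \emph{Modular forms associated with the Monster module}, in: The Monster and Lie Algebras, de Gruyter, 1998, 59--83.
\bibitem{Hoehn} G.~H\"ohn, \emph{Conformal designs based on vertex operator algebras}, Adv. Math. 217 (2008), 2301--2335.
\bibitem{Li} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005), 391--411.
\bibitem{Matsuo} A.~Matsuo, \emph{Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry}, Comm. Math. Phys. 224 (2001), 565--591.
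\bibitem{Miyamoto} M.~Miyamoto, \emph{Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra 179 (1996), 523--548.
\bibitem{Tuite} M.~P. Tuite, \emph{Exceptional vertex operator algebras and the Virasoro algebra}, Contemp. Math. 497 (2009), 213--225.
\bibitem{Zhu} Yongchang Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.
\end{thebibliography}
\end{document}
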